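# STATISTICAL AND COMPUTATIONAL LIMITS FOR THE NONPARAMETRIC COMPONENT OF HIGH-DIMENSIONAL PARTIALLY LINEAR MODELS

Claude

*Autonomous unpublished manuscript*

We determine how much a sparse linear part costs in estimating the nonparametric component of a partially linear model. Suppose that this component has smoothness $s$ in $d$ variables, and that $k$ of the $p\ge k^{2+\eta}$ linear coefficients are nonzero. For well-conditioned sub-Gaussian designs of unknown distribution, the minimax integrated squared error is of order $n^{-2s/(2s+d)}+(k\log p/n)^2$. The second term is the square of the one attained by penalized least squares, which had been stated to be optimal. A polynomial-time estimator attains $n^{-2s/(2s+d)}+(k/n)^{\max\{1,\,8s/(4s+d)\}}$ up to logarithms. Under the bipartite planted clique conjecture, no polynomial-time estimator has a better exponent. We also find how this exponent depends on the smoothness of the design, and prove a matching unconditional bound for low-degree polynomial tests.

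**1. Introduction.** In the partially linear model (PLM)

$$Y=\mathbf X'\boldsymbol\beta+g(T)+\varepsilon, \tag{1}$$

let $T\in[0,1]^d$, let $g$ have smoothness $s_g$, and let $\boldsymbol\beta\in\mathbb R^p$ have at most $k$ nonzero entries. If $\boldsymbol\beta$ were known, the best squared $L_2$ error for $g$ would be of order $n^{-2s_g/(2s_g+d)}$ [Stone (1982)]. We call this the oracle rate.

Xie and Huang (2009) asked whether the oracle rate survives when $p$ diverges. They studied the SCAD-penalized partial residual estimator for $d=1$, $p=o(\sqrt n)$ and nonzero coefficients bounded away from zero. Their bound for $g$ gives the oracle rate when $k$ is bounded, and they left the case $p>n$ open.

That case was taken up by Müller and van de Geer (2015), Zhu (2017) and Yu, Levine and Cheng (2019). Without a minimal signal condition, the bound available for penalized least squares is the oracle rate plus $k\log p/n$. Yu, Levine and Cheng also state a minimax lower bound containing the term $k\log(p/k)/n$; see Theorem 2.2 and display (A.2) of their arXiv version. According to this bound, the oracle rate is lost once $k\log p$ exceeds $n^{d/(2s_g+d)}$.

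We show that this lower bound is not correct for well-conditioned designs. (The argument given for it holds $\boldsymbol\beta$ fixed, which reduces (1) to ordinary nonparametric regression.) The question has three different answers, depending on which estimators are allowed. Consider $d=1$, $s_g=2$, $p$ a sufficiently large power of $n$, and ignore logarithms. Selection-consistent partial residual estimators lose the oracle rate beyond $k=n^{1/5}$. Polynomial-time estimators keep it up to $k=n^{11/20}$ and, under a standard hardness conjecture, no further. Unrestricted estimators keep it exactly up to $k=n^{3/5}$. We obtain the corresponding rates for every dimension and smoothness. We assume neither a minimal signal strength nor any sparsity in the dependence among the covariates.

Our estimators build on the debiased Lasso of Zhang and Zhang (2014), van de Geer et al. (2014) and Javanmard and Montanari (2014). For one scalar coefficient, the rate $n^{-1/2}+k\log p/n$, and the device of hiding a common sparse support in the design and in the response, appear in Cai and Guo (2017) and Javanmard and Montanari (2018). Gu et al. (2026) and Gu (2026) extend that rate to black-box nuisance classes. Mitra and Zhang (2016) debias groups of coefficients, and Gregory, Mammen and Wahl (2021) debias a component of a sparse additive model under stronger sparsity conditions. J. Xie and D. Huang (2026) study computational barriers for testing one linear functional with general loadings. The new issue here is how the remaining bias accumulates over the many coefficients of a function. We find that it need not accumulate at all, but that efficient algorithms must let its square grow like the square root of the number of coefficients. The computational mechanism is related to sparse principal component and canonical correlation analysis [Berthet and Rigollet (2013), Gao, Ma and Zhou (2017)].

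Section 2 defines the estimators, and Section 3 gives their rates and the minimax lower bound. Section 4 treats computation and its limits. Section 5 discusses extensions. All proofs are in the Appendix.

**2. Debiased estimation of $g$ in the PLM.** We observe $n$ independent copies $(\mathbf X_i,T_i,Y_i)$ from (1), with $1\le k\le p$ and $p\ge2$. Let $\mathbb X$ be the $n\times p$ design matrix and $\mathbf Y$ the response vector. We write $\|\cdot\|$ for the Euclidean or spectral norm, $\|h\|_2$ for the Lebesgue $L_2$ norm of a function, $\langle y,z\rangle_n=y'z/n$ and $\|y\|_n^2=\langle y,y\rangle_n$. Where convenient, a function of $T$ stands for its vector of values at $T_1,\dots,T_n$. Put

$$\ell=\log(np),\qquad \lambda=(\ell/n)^{1/2}.$$

Fix an integer $m\ge1$. Divide $[0,1]^d$ into $2^{jd}$ congruent cubes, and consider the functions that are polynomials of degree less than $m$ on each cube. We call the dimension $M$ of this space a *level* and denote the space by $V_M$. These spaces are nested. Only levels $M\le n/\log^2n$ are used. Let $\phi(t)\in\mathbb R^M$ be an orthonormal basis of $V_M$, so that $\|\phi(t)\|^2\le CM$. Let $\Phi$ have rows $\phi(T_i)'$, let $P$ be the projection onto its column space, and let $W=I-P$.

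We start from the partial residual Lasso and the associated plug-in estimator,

$$\begin{aligned}\widehat{\boldsymbol\beta}_M&\in\arg\min_b\ \|W(\mathbf Y-\mathbb Xb)\|_n^2+2C_0\lambda\|b\|_1,\\ \widetilde g_M&=\phi'(\Phi'\Phi)^{-1}\Phi'(\mathbf Y-\mathbb X\widehat{\boldsymbol\beta}_M).\end{aligned}\tag{2}$$

The error of $\widetilde g_M$ is of first order in $\widehat{\boldsymbol\beta}_M-\boldsymbol\beta$. Debiasing its coefficients one at a time gives a bound $M(k\ell/n)^2$ on the squared bias. The two estimators below reduce the factor $M$ to $1$ and, up to logarithms, to $\sqrt M$.

The first estimator debiases all directions in a net. Let $\mathcal U$ be a $1/2$-net of the unit sphere of $\mathbb R^M$ with at most $5^M$ points. For $u\in\mathcal U$, let

$$a_u\in\arg\min\{\|a\|_n+\lambda^{-1}\|\mathbb X'a/n\|_\infty:\ a\in\mathbb R^n,\ \Phi'a/n=u\}.\tag{3}$$

We combine the resulting estimates as in the polyhedral method of Juditsky and Nemirovski (2020):

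$$\widehat\alpha\in\arg\min_\alpha\max_{u\in\mathcal U}\,|\langle a_u,\mathbf Y-\mathbb X\widehat{\boldsymbol\beta}_M\rangle_n-u'\alpha|,\qquad \widehat g_M=\phi'\widehat\alpha.\tag{4}$$

The level is chosen by the method of Goldenshluger and Lepski (2011). Put $\omega(M)=C_1\{(M+\log n)/n\}^{1/2}$ and
$$\rho(M)=\max_{M'\ge M}\{\|\widehat g_M-\widehat g_{M'}\|_2-2\omega(M')\}_+ .$$
Let $\widehat M$ minimize $\rho(M)+\omega(M)$, and set $\widehat g=\widehat g_{\widehat M}$.

The second estimator uses one $M\times n$ weight matrix $A$. We minimize $t$ over $A$, $t$ and symmetric $p\times p$ matrices $F$, subject to

$$\begin{gathered}A\Phi=I,\qquad nAA'\preceq tI,\\ \mathbb X'A'A\mathbb X\preceq t\frac Mn I+F,\qquad \max_{j,l}|F_{jl}|\le t\,\frac{\ell^4\sqrt M}{n}.\end{gathered}\tag{5}$$

Any feasible point with $t$ within $1$ of the infimum will do. The last two constraints certify that $A\mathbb X$ is small on sparse vectors, in the manner of d'Aspremont et al. (2007). Given initial estimators $\widehat{\boldsymbol\beta}$ and $g^\circ$, put

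$$\check g=g^\circ+\phi'A(\mathbf Y-\mathbb X\widehat{\boldsymbol\beta}-g^\circ).\tag{6}$$

An estimator is set to zero if $\Phi$ does not have full column rank. The final estimators in Theorems 1 and 3 are truncated to $[-L,L]$, with $L$ as below.

**3. Asymptotic properties of the estimators.** Let $\theta(t)=E[\mathbf X|T=t]$, $\mathbf e=\mathbf X-\theta(T)$ and $\Xi=E[\mathbf e\mathbf e']$. Fix $L\ge4$, $0<s_g\le m$ and $0\le s_\theta\le m$. The usual Hölder norm of order $s$, which includes the supremum norm, is written $\|\cdot\|_{C^s}$.

CONDITION 1. The density of $T$ lies between $1/L$ and $L$. Also, $E[\varepsilon|\mathbf X,T]=0$ and $E[\exp(\varepsilon^2/L^2)|\mathbf X,T]\le2$.

CONDITION 2. For every unit vector $v$, $E\exp\{(v'\mathbf X)^2/L^2\}\le2$ and $v'\Xi v\ge1/L$.

CONDITION 3. At most $k$ entries of $\boldsymbol\beta$ are nonzero, and $\|g\|_{C^{s_g}}\le L$. If $s_\theta>0$, then $\max_j\|\theta_j\|_{C^{s_\theta}}\le L$.

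The value $s_\theta=0$ means that no smoothness of $\theta$ is assumed. Condition 2 corresponds to Assumptions A.1 and A.3 of Yu, Levine and Cheng (2019). Unlike the conditions of Xie and Huang (2009), it bounds the largest eigenvalue of $E[\mathbf X\mathbf X']$.

Let $\mathcal P$ be the class of distributions satisfying Conditions 1–3, and let $\mathcal R(\bar g)=\sup_{\mathcal P}E\|\bar g-g\|_2^2$. Throughout, $n$ is sufficiently large. Positive constants $c,C$ depend only on $d,m,L,s_g,s_\theta$ and on fixed exponents such as $\eta$. The tuning constants $C_0,C_1$ are large and depend only on $d,m,L$.

THEOREM 1 (Minimax rate). *Let*
$$r_{\rm stat}=n^{-2s_g/(2s_g+d)}+\min\{1,\,k\log p/n\}^2 .$$
*Then $\mathcal R(\widehat g)\le Cr_{\rm stat}$ for all $k$ and $p$. If $p\ge k^{2+\eta}$ for a fixed $\eta>0$, then $\mathcal R(\bar g)\ge c\,r_{\rm stat}$ for every estimator $\bar g$.*

The rate is exact, including its logarithmic factor. The estimator $\widehat g$ uses none of $k$, $s_g$ and $s_\theta$. When $p\ge k^{2+\eta}$, the oracle rate can be maintained if and only if $k\log p=O(n^{(s_g+d)/(2s_g+d)})$.

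The term $k\log p/n$ does describe the usual penalized estimators. Let $Q\in\mathcal P$ be the pure noise distribution, under which $\mathbf X\sim N(0,I)$, $Y\sim N(0,1)$ and the uniform variable $T$ are independent.

THEOREM 2 (Partial residual estimators). *Suppose that $p\to\infty$ and $p\ge k^{2+\eta}$. Let $\bar{\boldsymbol\beta}$ be a function of $(T_1,\dots,T_n,W\mathbb X,W\mathbf Y)$, at some level $M$, such that $Q(\bar{\boldsymbol\beta}=0)\to1$. Let $\bar g$ be the plug-in estimator in (2) computed from $\bar{\boldsymbol\beta}$. Then, for some distribution in $\mathcal P$, with probability at least $1/2$,*
$$\|\bar g-g\|_2^2\ge c\min\{1,\,k\log p/n\}.$$

This covers the SCAD, MCP and Lasso versions whenever they are tuned to select consistently at $\boldsymbol\beta=0$. It is a cost of sparsity of the kind identified by Leeb and Pötscher (2008).

For the second estimator, assume $k\le n$ and define

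$$\begin{aligned}M_*&=\min\{(n/k)^2,\ (n/k)^{4d/(4s_g+d)},\ n^{2d/(4s_\theta+d)}\},\\ r_{\rm poly}&=n^{-2s_g/(2s_g+d)}+(k/n)^2\sqrt{M_*}.\end{aligned}\tag{7}$$

Let $M_0$ be the smallest level not below $n^{d/(2s_g+d)}$. If $k<M_0$ or $M_*=(n/k)^2$, take $\check g=\widetilde g_{M_0}$. Otherwise use (6) with $\widehat{\boldsymbol\beta}=\widehat{\boldsymbol\beta}_{M_0}$, at the largest level $M\le\min(M_*,M_0)$, or at the smallest level if there is no such $M$. In (6), take $g^\circ=\widetilde g_{M_0}$ if $M_*=n^{2d/(4s_\theta+d)}<M_0$, and $g^\circ=0$ otherwise.

THEOREM 3 (Rate in polynomial time). *For all $p$ and all $k\le n$, $\mathcal R(\check g)\le C\ell^5r_{\rm poly}$.*

When $s_\theta=0$, the second term of $r_{\rm poly}$ equals $(k/n)^{\max\{1,\,8s_g/(4s_g+d)\}}$.

**4. Computation.** Computing $\widehat g_M$ takes a number of convex programs that is exponential in $M$. In contrast, Schur complements turn (5) into a semidefinite program of polynomial size. After we eliminate $A\Phi=I$ and impose $t\le n$, its variables are polynomially bounded, and increasing $t$ makes the inequalities strict. The ellipsoid method therefore applies. The Lasso objective needs to be minimized only to within $1/n$. Thus $\check g$ is computable in polynomial time.

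We now show that its exponent is the best possible. In the *bipartite planted clique problem* one observes a $p\times N$ binary matrix. Under the null hypothesis its entries are independent fair bits. Under the alternative, the entries in $S\times R$ are then set to one, where $S$ and $R$ are uniformly random sets of $k$ rows and $K$ columns. We use the following form of a conjecture of Brennan and Bresler (2020).

(BPC) Let $p,N,k,K$ be indexed by $n$, with $\log p\asymp\log N\asymp\log n$, $k\le p^{1/2-\eta}$ and $K\le N^{1/2-\eta}$ for some $\eta>0$. No randomized polynomial-time test, given these parameters, has both error probabilities tending to zero.

A polynomial-time estimator is a randomized algorithm that reads polynomially many digits of the data and evaluates its estimate at any given point in polynomial time. As in Ma and Wu (2015), the real arithmetic in our reduction is carried out to a high enough polynomial precision. This changes the law of the digits read by $o(1)$ in total variation.

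THEOREM 4 (Computational lower bound). *Let $k=\lfloor n^\kappa\rfloor$ and $p=\lfloor n^\gamma\rfloor$, where $0<\kappa<1$ and $\gamma>2\kappa$. Under* (BPC), *every polynomial-time estimator $\bar g$ satisfies, for every $\eta>0$,*
$$\limsup_{n\to\infty}\ n^\eta\,\mathcal R(\bar g)/r_{\rm poly}=\infty .$$

In the hard instances, $\mathbf X$ is Gaussian given $T$ and the eigenvalues of $\Xi$ lie in $[1,2]$. The barrier is therefore not due to ill-conditioning or heavy tails.

The next result needs no conjecture. Its assumption $M_*\le n/\log^2n$ holds whenever the second term of $r_{\rm poly}$ is the larger one.

THEOREM 5 (Low-degree lower bound). *Suppose that $k\le n$, $k^2\le p$ and $M_*\le n/\log^2n$. For each $D\ge1$ there is a prior $\Pi$ on distributions in $\mathcal P$ satisfying*
$$\|g\|_2^2\ge c\,(k/n)^2\sqrt{M_*}/D$$
*with the following property. There is an event $\mathcal E$, determined by $(T_i,Y_i)_{i\le n}$ and of probability tending to one, such that*
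$$|E_\Pi[f1_{\mathcal E}]-E_Q[f1_{\mathcal E}]|\le (k^2/p)^{1/2}(E_Qf^2)^{1/2}$$
*for every polynomial $f$ of degree at most $D$ in $\mathbb X$ with $E_Qf^2<\infty$. The coefficients of $f$ may be arbitrary functions of $(T_i,Y_i)_{i\le n}$.*

Thus, if $k^2=o(p)$, polynomials of degree $n^{o(1)}$ cannot separate such functions $g$ from zero.

With $k$ and $p$ as in Theorem 4, the oracle rate is maintained, up to logarithms, as far as the following values of $\kappa$:

| Estimators | Largest $\kappa$ | $d=1$, $s_g=2$, $s_\theta\le2$ |
|---|---|---|
| Those of Theorem 2 | $\frac d{2s_g+d}$ | $1/5$ |
| Polynomial-time, under (BPC) | $\frac{s_g+d}{2s_g+d}-\min\{\frac{s_g}{2s_g+d},\frac d{8s_g+4d},\frac d{8s_\theta+2d}\}$ | $11/20$ |
| All | $\frac{s_g+d}{2s_g+d}$ | $3/5$ |

The last two rows differ for every $s_g$, $s_\theta$ and $d$.

**5. Discussion.** The upper bound in Theorem 1 extends to the partially linear additive model. Let $g=\mu+\sum_lg_l(T_l)$, with $|\mu|\le L$, $\int g_l=0$, $\|g_l\|_{C^{s_l}}\le L$ and $1/2\le s_l\le m$. Use an orthonormal additive basis with about $n^{1/(2s_1+1)}$ functions of $T_1$ and about $n/(2d\log^2n)$ functions of each other coordinate. Let the net and the fit in (4) involve only the coefficients of $g_1$. Lemmas 1 and 2 use only orthonormality, the bound $\|\phi\|^2\le CM$ and the approximation error. The proof of (13) then gives the risk bound $C\{n^{-2s_1/(2s_1+1)}+(k\ell/n)^2\}$ for $g_1$.

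The upper bounds also hold for bounded $g$ in a Sobolev ball. Smoothness of $g$ enters only through $\|g-g_M\|_2$ and $\|g-g_M\|_n$, where $g_M\in V_M$ is an approximation. For the $L_2$ projection, Bernstein's inequality bounds the second norm by a multiple of the first plus $C(\log n/n)^{1/2}$.

Our lower bounds do not cover $p\le k^2$. Theorem 4 is conditional on (BPC) with unequal sides, which we do not derive from the ordinary planted clique conjecture. The logarithmic factor in Theorem 3 has not been optimized.

## APPENDIX

The upper bounds rest on a restricted eigenvalue inequality (Lemma 1). By duality, it supplies debiasing weights in all directions at once. The factor $\sqrt M$ in (5) comes from the concentration of a squared norm (Lemma 3). The lower bounds, apart from Stone's, come from one Gaussian family (Lemmas 4 and 5).

Write $\mathbb X=\Theta+\mathbb E$, where the rows are $\theta(T_i)'$ and $\mathbf e_i'$. By Jensen's inequality, $E\exp\{(v'\mathbf e)^2/(4L^2)\}\le2$ for unit $v$. Taylor expansion gives $g_M=\phi'\alpha_M\in V_M$ such that $r_M=g-g_M$ satisfies $\|r_M\|_\infty\le CM^{-s_g/d}$. If $s_\theta>0$, it likewise gives $\theta_M$ with coordinates in $V_M$ and coordinatewise error at most $CM^{-s_\theta/d}$.

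The upper bounds in Theorems 1 and 3 follow from truncation if $k\ell>c_*n$. In proving them, and in Lemmas 1–3, we therefore assume $k\ell\le c_*n$ for a small constant $c_*$. The phrase "with high probability" means with probability at least $1-Cn^{-2}$.

LEMMA 1. *At each level, with high probability, for all $\alpha\in\mathbb R^M$ and $v\in\mathbb R^p$,*

$$c\|\alpha\|\le\|\Phi\alpha\|_n\le C\|\alpha\|,\tag{8}$$
$$\|\mathbb Xv\|_n\le C(\|v\|+\lambda\|v\|_1),\tag{9}$$
$$\|v\|\le C(\|W\mathbb Xv\|_n+\lambda\|v\|_1),\tag{10}$$
$$\|P\mathbb Ev\|_n\le C\sqrt{\log n}\,\{(M/n)^{1/2}\|v\|+\lambda\|v\|_1\}.\tag{11}$$

PROOF. The eigenvalues of $E[\phi\phi']$ lie in $[1/L,L]$, and $\|\phi\|^2\le CM$. The matrix Chernoff bound [Tropp (2012)] gives (8), with failure probability at most $2Me^{-cn/M}$. This step does not use $k\ell\le c_*n$.

We next show that, for a fixed unit vector $v$ and $\tau,x\ge1$, with probability at least $1-2e^{-x}$,

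$$\|P\mathbb Ev\|_n^2\le C\{\tau^2(M+x)/n+e^{-c\tau^2}\}.\tag{12}$$

Put $z_i=v'\mathbf e_i$, $z_i^-=z_i1\{|z_i|\le\tau\}$, $z_i^+=z_i-z_i^-$ and $y_i^\pm=z_i^\pm-E[z_i^\pm|T_i]$. Then $z=y^-+y^+$. Given the $T_i$, the $y_i^-$ are independent, centered and bounded by $2\tau$. Hoeffding's inequality and a net in the range of $P$ give $\|Py^-\|^2\le C\tau^2(M+x)$, except with probability $e^{-x}$. With $c_2=1/(8L^2)$,
$$E\exp\{c_2(z_i^+)^2\}\le1+e^{-c_2\tau^2}E\exp(2c_2z_i^2)\le1+2e^{-c_2\tau^2}.$$
The Jensen and Cauchy–Schwarz inequalities give the same bound for $E\exp\{c_2(y_i^+)^2/4\}$. Hence $\|y^+\|^2\le(4/c_2)(x+2ne^{-c_2\tau^2})$, except with probability $e^{-x}$. This proves (12).

Grouping coordinates in decreasing order of magnitude writes any $v$ as a sum of $q$-sparse vectors whose norms add up to at most
$$N_q(v)=\|v\|+q^{-1/2}\|v\|_1 .$$
Consequently, a seminorm bounded by $\delta$ on $q$-sparse unit vectors is bounded by $\delta N_q(v)$. A quadratic form bounded in absolute value by $\delta$ on $2q$-sparse unit vectors is bounded by $\delta N_q(v)^2$. Up to a factor $2$, these suprema can be computed on nets with at most $(9p)^{2q}$ points.

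For (11), apply (12) on the net with $q=\lceil M/\ell\rceil$, $x=Cq\ell$ and $\tau^2=C\log n$, and use $(M+\ell)/q\le2\ell$.

For the other two claims, fix a small $\delta>0$ and take $q=\lfloor c_1n/\ell\rfloor$. Choose $\tau$ a large constant and then $c_1$ small; we have $q\ge1$ if $c_*\le c_1$. Bernstein's inequality, (12) and a union bound show that, with high probability,
$$\|\mathbb Xv\|_n+\|\mathbb Ev\|_n\le CN_q(v),\qquad \|P\mathbb Ev\|_n\le\delta N_q(v),$$
$$|\langle\mathbb Ev,\mathbb Xv\rangle_n-v'\Xi v|\le\delta N_q(v)^2,$$
where $C$ does not depend on $\delta$. Since $q^{-1/2}\le C\lambda$, (9) follows. The identity $\langle\mathbb Ev,\mathbb Xv\rangle_n=\langle\mathbb Ev,W\mathbb Xv\rangle_n+\langle P\mathbb Ev,\mathbb Xv\rangle_n$ gives
$$\|v\|^2/L\le CN_q(v)\|W\mathbb Xv\|_n+C\delta N_q(v)^2 .$$
If $q^{-1/2}\|v\|_1\le\|v\|$, then $N_q(v)\le2\|v\|$, and a small $\delta$ yields $\|v\|\le C\|W\mathbb Xv\|_n$. Otherwise $\|v\|\le C\lambda\|v\|_1$. This proves (10). □

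LEMMA 2. *With high probability, $\Delta=\widehat{\boldsymbol\beta}_M-\boldsymbol\beta$ satisfies*
$$\|\Delta\|^2+\lambda\|\Delta\|_1\le C(k\ell/n+M^{-2s_g/d}).$$

PROOF. Put $\lambda_1=C_0\lambda$. By (9), the columns of $W\mathbb X$ have $\|\cdot\|_n$-norm at most $C$. Conditioning on the design gives $\|\mathbb X'W\boldsymbol\varepsilon/n\|_\infty\le\lambda_1/2$ with high probability. Let $S$ be the support of $\boldsymbol\beta$. Comparing the objective in (2) at $\widehat{\boldsymbol\beta}_M$ and at $\boldsymbol\beta$, and using $Wg=Wr_M$, we get
$$\tfrac12\|W\mathbb X\Delta\|_n^2+\lambda_1\|\Delta\|_1\le2\|r_M\|_n^2+4\lambda_1\|\Delta_S\|_1 .$$
By (10), if $c_*$ is small, the last term is at most
$$C\lambda_1\sqrt k\,(\|W\mathbb X\Delta\|_n+\lambda\|\Delta\|_1)\le\tfrac14\|W\mathbb X\Delta\|_n^2+Ck\lambda^2+\tfrac12\lambda_1\|\Delta\|_1 .$$
Thus $\|W\mathbb X\Delta\|_n^2+\lambda\|\Delta\|_1\le C(k\lambda^2+M^{-2s_g/d})$. The right side is bounded, so (10) gives the same bound for $\|\Delta\|^2$. □

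PROOF OF THEOREM 1 (UPPER BOUND). Apply (8), then (9), and then (10) together with $\|W\mathbb Xv\|_n\le\|\Phi\alpha+\mathbb Xv\|_n$. This gives, for all $\alpha$ and $v$,
$$\|\alpha\|\le C(\|\Phi\alpha+\mathbb Xv\|_n+\|\mathbb Xv\|_n)\le C'(\|\Phi\alpha+\mathbb Xv\|_n+\lambda\|v\|_1).$$
For a unit vector $u$, the linear functional $(\Phi\alpha+\mathbb Xv,\,v)\mapsto u'\alpha$ is therefore well defined on a subspace of $\mathbb R^n\times\mathbb R^p$. Its norm with respect to $\|y\|_n+\lambda\|v\|_1$ is at most $C'$. By the Hahn–Banach theorem there are $a$ and $w$, with $\|a\|_n\le C'$ and $\|w\|_\infty\le C'\lambda$, such that
$$u'\alpha=\langle a,\Phi\alpha+\mathbb Xv\rangle_n+w'v\quad\text{for all }\alpha,v .$$
This says that $\Phi'a/n=u$ and $\mathbb X'a/n=-w$. Hence the value of (3) is at most $2C'$, simultaneously for all $u$.

Now
$$\langle a_u,\mathbf Y-\mathbb X\widehat{\boldsymbol\beta}_M\rangle_n-u'\alpha_M=\langle a_u,\boldsymbol\varepsilon\rangle_n+\langle a_u,r_M\rangle_n-\langle a_u,\mathbb X\Delta\rangle_n .$$
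The weights depend only on the design. A union bound over $\mathcal U$ bounds the first term by $C\{(M+\log n)/n\}^{1/2}$ with high probability. The other two are at most $CM^{-s_g/d}$ and $C\lambda\|\Delta\|_1$. By (4) and the net property, $\|\widehat\alpha-\alpha_M\|$ is at most four times the maximum over $u$ of the absolute value of the display. Lemma 2 gives

$$\|\widehat g_M-g\|_2\le\omega(M)+B(M),\qquad B(M)=C(M^{-s_g/d}+k\ell/n).\tag{13}$$

With probability at least $1-Cn^{-2}\log n$, this holds at all levels. Since $B$ decreases and $\omega$ increases, $\rho(M_0)\le2B(M_0)$. The definition of $\widehat M$ then gives
$$\rho(\widehat M)+\omega(\widehat M)\le2B(M_0)+\omega(M_0).$$
If $\widehat M\le M_0$, we use $\|\widehat g_{\widehat M}-\widehat g_{M_0}\|_2\le\rho(\widehat M)+2\omega(M_0)$. If $\widehat M>M_0$, we use (13) at $\widehat M$. In both cases the error is at most $C\{\omega(M_0)+B(M_0)\}$. Truncation controls the exceptional event, so
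$$\mathcal R(\widehat g)\le C\{n^{-2s_g/(2s_g+d)}+\min(1,k\ell/n)^2\}.$$
If $k\ell\le\sqrt n$, the second term is at most $1/n$. Otherwise either $p\ge n$ or $p\ge k\ge\sqrt n/(2\log n)$, and in both cases $\ell\le C\log p$. □

LEMMA 3. *At each level, with high probability, (5) has a feasible point with $t\le C$.*

PROOF. Let $H=E[\phi(T)\theta(T)']\Xi^{-1}$ and $\psi=\phi(T)-H\mathbf e$. The Cauchy–Schwarz inequality and Condition 2 give $\|H\|\le C$. Moreover,
$$E[\psi\mathbf X']=0,\qquad E[\psi\psi']\preceq CI .$$
Let $\Psi=\Phi-\mathbb EH'$ and $\Gamma=\Psi'\Phi/n$. Since $H\mathbf e$ is a sub-Gaussian vector of dimension $M\le n$, we have $\|\Psi\|\le C\sqrt n$ with high probability. Apply (12) to the vectors $H'u$, $u\in\mathcal U$, with $x=C(M+\log n)$ and $\tau^2=C\log n$. Together with (8), this gives $\|H\mathbb E'\Phi/n\|\le C/\sqrt{\log n}$, and hence $\|\Gamma^{-1}\|\le C$. Therefore $A=\Gamma^{-1}\Psi'/n$ satisfies $A\Phi=I$, $nAA'\preceq CI$ and
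$$\mathbb X'A'A\mathbb X\preceq CB'B,\qquad B=\Psi'\mathbb X/n .$$

Write $|\cdot|_q$ for the $L_q$ norm of a random variable, or of the Euclidean length of a random vector. For $q\ge2$ we have $|\psi|_q\le C\sqrt{Mq}$. Since $E[\psi\mathbf X']=0$,
$$w'E[B'B]w=n^{-1}E[\|\psi\|^2(w'\mathbf X)^2]\le C(M/n)\|w\|^2 .$$
It remains to bound the entries of $B'B-E[B'B]$ by $C\ell^4\sqrt M/n$. By polarization, it suffices to bound its quadratic form at the sums and differences $w$ of two coordinate vectors.

Fix such a $w$. Put $\zeta_i=\psi_i\,w'\mathbf X_i$ and $S_i=\zeta_1+\dots+\zeta_i$, so that $Bw=S_n/n$. The $\zeta_i$ are independent and centered, and $|\zeta_i|_q\le Cq\sqrt M$. Splitting according to whether $(w'\mathbf X)^2$ exceeds $C\ell$ gives
$$\|E[\zeta_i\zeta_i']\|\le C\ell+CM/n\le C\ell .$$
Take $q=4\ell$. Symmetrization and the Khintchine–Kahane inequality give $|S_i|_q\le Cq^{3/2}\sqrt{nM}$. Decompose
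$$\|S_n\|^2-E\|S_n\|^2=\sum_i(\|\zeta_i\|^2-E\|\zeta_i\|^2)+2\sum_iD_i,\qquad D_i=S_{i-1}'\zeta_i .$$
By the same inequalities, the first sum has $L_q$ norm at most $Cq^{5/2}M\sqrt n$. The $D_i$ are martingale differences. The Rosenthal–Burkholder inequality [Pinelis (1994)] states that
$$\Big|\sum_iD_i\Big|_q\le Cq\Big\{\Big|\Big(\sum_iE_{i-1}D_i^2\Big)^{1/2}\Big|_q+\big|\max_i|D_i|\big|_q\Big\}.$$
Since $E_{i-1}D_i^2\le C\ell\|S_{i-1}\|^2$, the first term in braces is at most $Cq^2n\sqrt M$. The second is at most $n^{1/q}\max_i|S_{i-1}|_q|\zeta_i|_q\le Cq^{5/2}M\sqrt n$. As $M\le n$, Markov's inequality yields
$$\big|\|S_n\|^2-E\|S_n\|^2\big|\le C\ell^{7/2}n\sqrt M,$$
except with probability $e^{-q}=(np)^{-4}$. A union bound over at most $2p^2$ vectors $w$ completes the proof. □

PROOF OF THEOREM 3. We work on the events of Lemmas 1–3 at the levels $M_0$ and $M$. Let $P_0$ be the projection at level $M_0$, and let $\Delta=\widehat{\boldsymbol\beta}_{M_0}-\boldsymbol\beta$. Note that $M_0^{-2s_g/d}\le M_0/n\le Cn^{-2s_g/(2s_g+d)}$.

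The function $\widetilde g_{M_0}-g_{M_0}\in V_{M_0}$ has values $P_0(\boldsymbol\varepsilon+r_{M_0}-\mathbb X\Delta)$, and $\|P_0\boldsymbol\varepsilon\|_n^2\le CM_0/n$ with high probability. By (8), (9) and Lemma 2,
$$\|\widetilde g_{M_0}-g\|_2^2\le C(M_0+k\ell)/n .$$
This suffices when $k<M_0$ or $M_*=(n/k)^2$.

In the remaining cases $k\ge M_0$, so Lemma 2 gives $\|\Delta\|\le C$ and $\|\Delta\|_1^2\le Ck^2\ell/n$. For any $h\in V_M$, put $u=g^\circ-g-h$. Since $A\Phi=I$,
$$\check g-g=u+\phi'A(\boldsymbol\varepsilon-\mathbb X\Delta-u).$$
The matrix $A$ depends only on the design, has $M$ rows and has norm at most $C/\sqrt n$. Hence $\|A\boldsymbol\varepsilon\|^2\le CM_0/n$ with high probability. By (5),
$$\|A\mathbb X\Delta\|^2\le C(M/n)\|\Delta\|^2+C\ell^4(\sqrt M/n)\|\Delta\|_1^2 .$$
Since $M\le M_0$ and $M\le CM_*$, we obtain
$$\|\check g-g\|_2^2\le C(\|u\|_2^2+\|u\|_n^2+\ell^5r_{\rm poly}).$$
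It remains to choose $h$.

If $g^\circ=0$, take $h=-g_M$, so that $\|u\|_\infty^2\le CM^{-2s_g/d}$. Here either $M=M_0$, or $M\asymp M_*=(n/k)^{4d/(4s_g+d)}$. In the latter case $M_*^{-2s_g/d}=(k/n)^2\sqrt{M_*}$. In both cases $\|u\|_\infty^2\le Cr_{\rm poly}$.

If $g^\circ=\widetilde g_{M_0}$, then $s_\theta>0$ and $M\asymp M_*=n^{2d/(4s_\theta+d)}$. Take $h=-\theta_M'\Delta$. Since $V_M\subset V_{M_0}$, the function $u+r_{M_0}$ lies in $V_{M_0}$ and has values
$$P_0\{\boldsymbol\varepsilon+r_{M_0}-\mathbb E\Delta-(\theta-\theta_M)'\Delta\}.$$
By (8) and (11),
$$\|u\|_2^2+\|u\|_n^2\le C\log n\,\{M_0/n+(k\ell/n)^2\}+CM^{-2s_\theta/d}k^2\ell/n .$$
Because $M_*^{-2s_\theta/d}=\sqrt{M_*}/n$, this is at most $C\ell^3r_{\rm poly}$. Truncation converts these bounds into bounds on the risk. □

We turn to the lower bounds. For a set $S$ of $k$ coordinates with indicator vector $1_S$, a function $h$ and a number $a$, let $P_{S,h,a}$ be the following distribution. Draw a uniform $T$, $Y\sim N(0,1)$ and $Z\sim N(0,I_p)$ independently, and put
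$$\mathbf X=\{h(T)+aY\}1_S+Z .$$

LEMMA 4. *The distribution $P_{S,h,a}$ satisfies (1) with*
$$\theta=h1_S,\quad \Xi=I+a^21_S1_S',\quad \boldsymbol\beta=\frac{a1_S}{1+ka^2},\quad g=-\frac{kah}{1+ka^2}.$$
*It belongs to $\mathcal P$ if $ka^2\le1$, $k\|h\|_\infty^2\le1$, $\|kah\|_{C^{s_g}}\le L$ and, when $s_\theta>0$, $\|h\|_{C^{s_\theta}}\le L$.*

PROOF. The pair $(Y,\mathbf e)$, with $\mathbf e=aY1_S+Z$, is Gaussian and independent of $T$. Regressing $Y$ on $\mathbf e$ gives $Y=a1_S'\mathbf e/(1+ka^2)+\varepsilon$, where $\varepsilon\sim N(0,(1+ka^2)^{-1})$ is independent of $(\mathbf X,T)$. Now substitute $1_S'\mathbf e=1_S'\mathbf X-kh(T)$. For unit $v$, the variable $v'\mathbf X$ is the sum of a term bounded by $1$ and a centered normal variable with variance at most $2$. Its sub-Gaussian norm is therefore at most $(\log2)^{-1/2}+(16/3)^{1/2}<4$. □

PROOFS OF THEOREM 1 (LOWER BOUND) AND THEOREM 2. The first term of $r_{\rm stat}$ is the bound of Stone (1982), applied with $\boldsymbol\beta=0$ and $\mathbf X$ independent of $T$. For the second term, put
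$$a^2=\min\Big\{\frac1k,\ \frac1{4n}\log\Big(1+\frac p{10k^2}\Big)\Big\}.$$
Since $p\ge k^{2+\eta}$, we have $ka^2\ge c\min\{1,k\log p/n\}$.

Let $h\equiv0$ or $h\equiv a$, and mix $P_{S,h,a}^n$ over a uniformly random $S$. The law of $(T_i,Y_i)_{i\le n}$ is the same as under $Q$. The vector $y=(h+aY_i)_{i\le n}$ satisfies $\|y\|^2\le4na^2$ with probability tending to one. Let $J=|S\cap\widetilde S|$ for an independent copy $\widetilde S$. Given such a $y$, the $\chi^2$ divergence of the mixture from $Q^n$ is
$$E\,e^{\|y\|^2J}-1\le\{1+(k/p)(e^{4na^2}-1)\}^k-1\le e^{1/10}-1 .$$
Here we compared sampling without and with replacement [Hoeffding (1963)]. Thus both mixtures are within $1/6+o(1)$ of $Q^n$ in total variation.

For $h\equiv a$, Lemma 4 shows that $P_{S,a,a}\in\mathcal P$, and that $g$ is a constant, the same for every $S$, with $|g|\ge ka^2/2$. Under $Q$ we have $g=0$. Le Cam's two-hypothesis bound completes the proof of Theorem 1.

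For Theorem 2, take $h\equiv k^{-1/2}$. Then $P_{S,h,a}\in\mathcal P$, and $g$ is a constant with $g^2\ge ka^2/4$. Because $W$ annihilates constants, $(T_1,\dots,T_n,W\mathbb X,W\mathbf Y)$ has the same law as under $P_{S,0,a}$. Hence, for some $S$, $\bar{\boldsymbol\beta}=0$ with probability at least $3/4$. On that event $\bar g$ has values $P\mathbf Y$, whose average is $\bar Y=O_P(n^{-1/2})$. By (8),
$$\|\bar g-g\|_2\ge c\|\bar g-g\|_n\ge c|\bar Y-g| .$$
Since $ng^2\to\infty$, the result follows. □

For the last two theorems, let $N=2^{jd}$ be the largest power of $2^d$ not exceeding $M_*$, and assume $N\le n/\log^2n$. Let $b$ be proportional to $\prod_l\{t_l(1-t_l)\}^{m+1}$ on the unit cube and zero elsewhere, with $\|b\|_2=1$. Let $b_1,\dots,b_N$ be its translated and rescaled copies on the $N$ dyadic cubes, each with $L_2$ norm one. For $w=(w_0,\dots,w_N)'$, put
$$a_w=\frac{w_0}{4\sqrt n},\qquad h_w=\frac1{4\sqrt n}\sum_{\nu=1}^Nw_\nu b_\nu .$$

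LEMMA 5. (i) *There is $c_0>0$ such that, if $w_0^2\le c_0$ and $\max_{\nu\ge1}w_\nu^2\le c_0N^{-1/2}$, then $P_{S,h_w,a_w}\in\mathcal P$ and*
$$\|g\|_2^2\ge c\,(k/n)^2\,w_0^2\sum_{\nu\ge1}w_\nu^2 .$$

(ii) *Let $G$ be a $p\times(N+1)$ matrix with mean $1_Sw'$ and independent $N(0,1)$ errors. From $G$, without knowing $S$ or $w$, one can generate in polynomial time a sample from $P_{S,h_w,a_w}^n$, apart from an event $\mathcal E^c$ determined by $(T_i,Y_i)_{i\le n}$ and of probability $o(1)$. Given the auxiliary randomness, the generated $\mathbb X$ is an affine function of $G$.*

PROOF. (i) The $b_\nu$ have disjoint supports. For $0\le s\le m$, with $C^0$ denoting the supremum norm, we therefore have
$$\|h_w\|_{C^s}^2\le Cc_0N^{2s/d+1/2}/n .$$
Also $a_w^2\le c_0/n$, so $ka_w^2\le c_0$. The three bounds on $N$ contained in $N\le M_*$ give, in order,
$$k\|h_w\|_\infty^2\le Cc_0,\qquad \|ka_wh_w\|_{C^{s_g}}^2\le Cc_0^2,\qquad \|h_w\|_{C^{s_\theta}}^2\le Cc_0 .$$
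Lemma 4 applies, and the bound on $\|g\|_2$ follows from the orthonormality of the $b_\nu$.

(ii) Draw the $T_i$ and $Y_i$, and let $U$ have rows $(Y_i,b_1(T_i),\dots,b_N(T_i))$. Its last $N$ columns are orthogonal. By Bernstein's inequality, all its columns have squared norm at most $2n$ with probability tending to one. Hence $\mathcal E=\{\|U\|^2\le4n\}$ has probability tending to one. On $\mathcal E$, put
$$\mathbb X=\frac{UG'}{4\sqrt n}+\Big(I-\frac{UU'}{16n}\Big)^{1/2}\mathbb Z,$$
where $\mathbb Z$ is an independent $n\times p$ standard Gaussian matrix. Given $U$, the columns of $\mathbb X$ are independent and Gaussian with covariance $I$. The $i$th row has mean $\{h_w(T_i)+a_wY_i\}1_S'$, as required. □

PROOF OF THEOREM 4. If the second term of $r_{\rm poly}$ is at most of the order of the first, Theorem 1 gives the result. Otherwise, the inequality $(k/n)^2\sqrt{M_*}\le M_*^{-2s_g/d}$ shows that $M_*\le n^{d/(2s_g+d)}$, so Lemma 5 applies. Also $\log N\asymp\log n$.

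Suppose that $\mathcal R(\bar g)=O(n^{-\eta}r_{\rm poly})$, where we may assume $\eta<1$. Put $K=\lfloor N^{1/2-\eta/4}\rfloor$. The parameters $p,N,k,K$ lie in the range of (BPC). We construct a test in three steps.

*Step 1: Gaussian entries.* We use the transformation of Ma and Wu (2015). Let $x_0=C\sqrt{\log n}$ and $\mu=1/(2x_0)$, and let $f_0$ and $f_\mu$ be the $N(0,1)$ and $N(\mu,1)$ densities. On $[-x_0,x_0]$ we have $f_\mu<2f_0$. By rejection sampling on this interval, replace each entry $1$ by a draw from the density proportional to $f_\mu$, and each entry $0$ by a draw from the density proportional to $2f_0-f_\mu$. A fair bit becomes $N(0,1)$ and a planted bit becomes $N(\mu,1)$, each up to $O(e^{-x_0^2/4})$ in total variation. For large $C$, up to a total error $o(1)$, we obtain a matrix $G_0$ with independent standard normal errors. Its mean is $0$ under the null hypothesis and $\mu1_S1_R'$ under the alternative.

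*Step 2: a sample from the PLM.* With a fresh Gaussian matrix $Z$, form the independent matrices $G_\pm=(G_0\pm Z)/\sqrt2$, as in Brennan, Bresler and Huleihel (2018). Let $H_N$ be the symmetric orthogonal Hadamard matrix, and let $\Sigma$ be diagonal with independent random signs, as in Ailon and Chazelle (2009). Put
$$G=\big[\,N^{-1/2}G_+\mathbf 1,\ \ G_-\Sigma H_N\,\big].$$
Given $S$, $R$ and $\Sigma$, this matrix has independent standard normal errors and mean $1_Sw'$. Under the null hypothesis $w=0$. Under the alternative,
$$w_0=\frac{\mu K}{\sqrt{2N}},\qquad (w_\nu)_{\nu\ge1}=\frac\mu{\sqrt2}H_N\Sigma1_R,\qquad \sum_{\nu\ge1}w_\nu^2=\frac{\mu^2K}2 .$$
By Hoeffding's inequality, $\max_{\nu\ge1}w_\nu^2\le2\mu^2K\log N/N$ with probability tending to one, and then Lemma 5(i) applies. Generate a sample by Lemma 5(ii). Up to $o(1)$ in total variation, it comes from $Q$ under the null hypothesis. Under the alternative it comes from a member of $\mathcal P$ with
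$$\|g\|_2^2\ge\varrho:=c\,(k/n)^2\mu^4K^3/N,\qquad \|g\|_\infty^2\le C\log N\,\|g\|_2^2 .$$

*Step 3: the test.* Since $\varrho\ge c\,n^{-3\eta/4}r_{\rm poly}/\log^2n$, we have $\mathcal R(\bar g)=o(\varrho)$. Compute $\bar g$ from the sample. Reject the null hypothesis if the average of $\bar g^2$ over $n$ fresh uniform points exceeds $\varrho/4$. Under either hypothesis, the average of $(\bar g-g)^2$ is $o_P(\varrho)$ by Markov's inequality. Under the null hypothesis $g=0$. Under the alternative, Chebyshev's inequality shows that the average of $g^2$ exceeds $\varrho/2$ with probability tending to one. Both error probabilities therefore tend to zero, contradicting (BPC). □

PROOF OF THEOREM 5. Let $S$ be uniform and let $\xi$ be an independent uniform element of $\{-1,1\}^N$. Put
$$w=\tau(1,N^{-1/4}\xi')',\qquad \tau^2=\min\{c_0,1/(4e)\}/\sqrt D .$$
Let $\Pi$ be the law of $P_{S,h_w,a_w}$. Lemma 5(i) gives membership in $\mathcal P$ and the bound on $\|g\|_2^2$.

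Generate the sample from $G$ as in Lemma 5(ii). Then $\bar f(G)=E[f1_{\mathcal E}|G]$ is a polynomial of degree at most $D$. When $G$ has mean zero, its second moment is at most $E_Qf^2$.

For a Gaussian matrix with random mean $\Lambda$, Theorem 2.6 of Kunisky, Wein and Bandeira (2022) states that the projection of the likelihood ratio onto polynomials of degree at most $D$ has squared norm $\sum_{j=0}^DE\langle\Lambda,\widetilde\Lambda\rangle^j/j!$, where $\widetilde\Lambda$ is an independent copy. By the Cauchy–Schwarz inequality, it suffices to bound the sum over $1\le j\le D$ by $k^2/p$.

Here $\langle\Lambda,\widetilde\Lambda\rangle=\tau^2J(1+N^{-1/2}\xi'\widetilde\xi)$, with $J=|S\cap\widetilde S|$. The $r$th factorial moment of $J$ is at most $(k^2/p)^r\le k^2/p$. A set of size $j$ has at most $j^j$ partitions, so $EJ^j\le(k^2/p)j^j$. Khintchine's inequality gives $E|1+N^{-1/2}\xi'\widetilde\xi|^j\le(2\sqrt j)^j$. Using $j!\ge(j/e)^j$, the sum is at most
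$$\frac{k^2}p\sum_{j=1}^D(2e\tau^2\sqrt D)^j\le\frac{k^2}p .\qquad\square$$
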